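\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\title[The Andrews--Curtis conjecture for Lie algebras]{The Andrews--Curtis conjecture fails for Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremv}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\L{\mathbb{L}}
\def\K{\mathcal{K}}
\def\ov{\overline}
\def\ad{\mathrm{ad}}
\def\GL{\mathrm{GL}}
\def\Span{\mathrm{span}}

\begin{document}

\begin{abstract}
The Andrews--Curtis conjecture predicts that a balanced presentation of the trivial group can be transformed into the standard one by elementary operations on the relators. The same operations make sense for presentations of Lie algebras. We prove that the resulting conjecture is false over every field, already with two generators.

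More generally, we classify the presentations of Lie algebras with two relators up to these operations, by means of a normal form which can be computed by linear algebra. The balanced presentations of the zero Lie algebra fall into infinitely many classes, and infinitely many of these classes merge after one stabilization. In characteristic zero, we deduce the existence of acyclic free differential graded Lie algebras on four generators which are not contractible, although their completions are.
\end{abstract}

\maketitle

\section*{Introduction}

A presentation is \emph{balanced} if it has as many relators as generators. Andrews and Curtis conjectured in \cite{AC} that any balanced presentation of the trivial group can be brought to the standard one, $\langle x_1,\dots,x_p\mid x_1,\dots,x_p\rangle$, by inverting, conjugating and multiplying relators. This is open even for $p=2$, where the presentations of \cite{AK} and \cite{MS} are the usual test cases. The corresponding statements hold in free solvable groups (\cite{My}) and in finite groups (\cite{BLM}). The known negative results concern variants. Barmak found inequivalent presentations of $\mathbb Z^2$ with the same simple homotopy type (\cite{Ba}), and the relative form of the conjecture has recently been disproved (\cite{Rel}).

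\medskip
Here we settle the conjecture for Lie algebras, whose presentations have a homotopy theory parallel to that of $2$-complexes (see \cite{El}). By a theorem of Magnus (\cite{Ma}), two elements of a free group have the same normal closure exactly when they are conjugate up to inversion. An Andrews--Curtis move thus replaces a relator either by one with the same normal closure, or by one which is congruent to it modulo another relator. In a free Lie algebra over a field $k$, two elements generate the same ideal exactly when they are non-zero multiples of each other (see Proposition~\ref{prop:shirshov}). The moves on a presentation $\langle x_1,\dots,x_p\mid r_1,\dots,r_q\rangle$ of a Lie algebra are therefore the following.
\begin{enumerate}
\item[(M1)] Multiply a relator by a non-zero scalar.
\item[(M2)] Add to $r_i$ an element of the ideal generated by $r_j$, for some $j\neq i$.
\end{enumerate}
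As for groups, one may also allow two further operations.
\begin{enumerate}
\item[(M3)] Apply an automorphism of the free Lie algebra to all the relators.
\item[(M4)] Add a new generator $z$ together with the relator $z$, or do the converse.
\end{enumerate}
Two presentations are \emph{strictly equivalent} if they are connected by (M1) and (M2), \emph{equivalent} if (M3) is also allowed, and \emph{stably equivalent} if all four moves are allowed. The Andrews--Curtis conjecture for Lie algebras says that a balanced presentation of the zero Lie algebra is strictly equivalent to the standard one. We know of no earlier treatment of this form of the problem. Our main result disproves it, even if (M3) is allowed.

\begin{theoremv}\label{thm:main}
Let $k$ be a field and let $n\geq 2$ be an integer which is not zero in $k$. For any non-zero homogeneous element $w\in\L(x,y)$ of bracket length $n$,
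$$P_w=\langle\, x,y\mid x+[w,x],\; y+[w,y]\,\rangle$$
is a presentation of the zero Lie algebra which is not equivalent to $\langle x,y\mid x,y\rangle$. Moreover, two such presentations $P_w$ and $P_{w'}$ are equivalent if, and only if, $w'$ is obtained from $w$ by an invertible linear substitution of $x$ and $y$.
\end{theoremv}

For instance, we may take $w=[x,y]$ if the characteristic is not $2$, and $w=[y,[y,x]]$ if it is not $3$.

\medskip
Theorem~\ref{thm:main} comes from a classification of all presentations with two relators. We denote by $\ell(f)$ the greatest bracket length occurring in a Lie polynomial $f$, by $\ov f$ the component of $f$ of that length, and by $(f)$ the ideal generated by $f$. A pair of relators is \emph{reducible} if its linear span contains non-zero elements $c$ and $b$ such that $\ell(c)<\ell(b)$ and $\ov b\in(\ov c)$. Otherwise it is \emph{reduced}.

\begin{theoremv}\label{thm:normal}
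In a free Lie algebra of finite rank over a field, every pair is strictly equivalent to a reduced pair. Two reduced pairs are strictly equivalent if, and only if, they have the same span, or their spans are of the form $\Span(c,b)$ and $\Span(c,b+f)$ with
$$c\neq 0,\qquad f\in(c),\qquad \ell(c)<\ell(b)=\ell(b+f).$$
\end{theoremv}

In particular, strict equivalence of pairs is decidable over a computable field. The proof combines Shirshov's theory of one-relator Lie algebras (\cite{Sh}) with a peak reduction argument, of the kind used by Nagao (\cite{Na}) and Cohn (\cite{CoGL}) for the group $\GL_2$ of a polynomial ring.

\medskip
For balanced presentations of the trivial group, no example is known where stabilization makes a difference. For Lie algebras, one new generator is enough to identify infinitely many classes.

\begin{theoremv}\label{thm:stable}
Over any field, there are infinitely many pairwise inequivalent presentations of the zero Lie algebra, with two generators and two relators, which all become equivalent after adding one generator $z$ and the relator $z$.
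\end{theoremv}

In the last section, we translate these results into the language of Lie models. To a presentation $P$ is associated a free differential graded Lie algebra $\K(P)$, with the $x_i$ in degree~$0$ and with one generator $\rho_i$ in degree~$1$ for each relator, such that $d\rho_i=r_i$. A free differential graded Lie algebra is \emph{contractible} if it is isomorphic to one of the form $\L(W\oplus dW)$, where $d\colon W\to dW$ is bijective.

\begin{theoremv}\label{thm:dgl}
Let $k$ be a field of characteristic zero. Two presentations $P$ and $P'$ on the same generators are equivalent if, and only if, $\K(P)$ and $\K(P')$ are isomorphic. The differential graded Lie algebras $\K(P_w)$ are acyclic, none of them is contractible, and they form infinitely many isomorphism classes. Their completions are all isomorphic to the completion of a contractible one.
\end{theoremv}

In the different setting of unital associative algebras, non-isomorphic semifree differential graded algebras with zero homology appear in \cite[Section~2]{DR}.

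\medskip
Let us specify what is not proved here. Our arguments say nothing about the conjecture for groups. They also leave open the stable conjecture for Lie algebras: we do not know whether $P_w$ is \emph{stably} equivalent to the standard presentation. The peak reduction uses the fact that a single relator has no consequence shorter than itself. The presentations $P_w$ show that this fails for two relators, so the method does not extend as it stands to presentations with three relators.

\tableofcontents

\section*{Conventions and notation}

Unless otherwise stated, $k$ is an arbitrary field. Lie brackets are alternating and $\ad_a(b)=[a,b]$. The letter $V$ denotes a finite dimensional vector space with a given basis, $L=\L(V)$ is the free Lie algebra on $V$, and $T=T(V)$ is the tensor algebra. We identify $T$ with the enveloping algebra of $L$, and $L$ with its image in $T$. The adjoint action of $u\in T$ on $f\in L$ is written $u\cdot f$, so that $(f)=T\cdot f$.

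Both $L$ and $T$ are graded by length. The \emph{length} $\ell(f)$ and the \emph{leading form} $\ov f$ of a non-zero element refer to its highest non-zero component, and $\ell(0)=-\infty$. The word \emph{degree} is reserved for the homological degree of Section~\ref{sec:dgl}.

\section{Background on free Lie algebras}\label{sec:background}

The first statement is a form of Shirshov's composition lemma for a single relator (\cite{Sh}). Since everything else depends on it, we include a proof.

\begin{proposition}\label{prop:shirshov}
Let $r$ be a non-zero element of $L$ and let $f$ be a non-zero element of $(r)$. Then the following properties hold.
\begin{enumerate}[(i)]
\item $\ov f\in(\ov r)$.
\item Either $f\in kr$ or $\ell(f)>\ell(r)$.
\item $f=u\cdot r$ for some $u\in T$ with $\ell(u)\leq \ell(f)-\ell(r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Order the words in the basis of $V$ first by length and then, for equal lengths, by the opposite of the lexicographic order. This is a well-order compatible with concatenation. The standard bracketings of the Lyndon words form a basis of $L$, and the greatest word in the bracketing of a Lyndon word is that word itself (\cite[Chapters 4 and 5]{Re}). Thus the greatest word $m$ of $r$ is a Lyndon word.

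No non-empty proper prefix of a Lyndon word is also a suffix of it. The rewriting rule for $m$ given by $r=0$ therefore has no ambiguities. By the diamond lemma (\cite[Theorem 1.2]{Be}), the greatest word of any non-zero element of $TrT$ contains $m$ as a factor. Removing greatest words one after the other, we can write
$$f=\sum_i\lambda_i\,a_i\,r\,b_i,\qquad \ell(a_i)+\ell(r)+\ell(b_i)\leq \ell(f),$$
where the $\lambda_i$ are scalars and the $a_i$, $b_i$ are words. Taking components of length $\ell(f)$, we get $\ov f\in T\ov rT$. Now $T/T\ov rT$ is the enveloping algebra of $L/(\ov r)$, so the Poincar\'e--Birkhoff--Witt theorem gives $L\cap T\ov rT=(\ov r)$. This proves (i).

By (i), we have $\ell(f)\geq\ell(r)$ and $\ov f=u_0\cdot\ov r$, with $u_0$ homogeneous of length $\ell(f)-\ell(r)$. The element $f-u_0\cdot r$ belongs to $(r)$ and is shorter than $f$. Property (iii) follows by induction on $\ell(f)$, and it implies (ii).
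\end{proof}

We also use two theorems of Cohn.

\begin{proposition}\label{prop:cohn}\mbox{}
\begin{enumerate}[(i)]
\item {\rm (\cite{CoSub})} Every automorphism of $\L(x,y)$ is induced by a linear automorphism of $kx\oplus ky$.
\item {\rm (\cite{CoGL})} For every $q$, the group $\GL_q(T)$ is generated by the elementary matrices and the diagonal matrices with entries in $k^*$.
\end{enumerate}
\end{proposition}

Finally, we recall that
\begin{equation}\label{equa:centralizer}
[w,v]\neq 0\qquad\text{if } 0\neq v\in V \text{ and } w\in L\setminus kv.
\end{equation}
Indeed, take $v$ as an element of a basis of $V$. Its centralizer in $T$ is $k[v]$, and $L\cap k[v]=kv$.

\section{Pairs of relators and their spans}\label{sec:spans}

The pair $(0,0)$ is reduced and is alone in its strict equivalence class, so we leave it aside. Any other pair spans a subspace $\Pi\subset L$ of dimension $1$ or $2$. Two pairs with the same span differ by an element of $\GL_2(k)$, and this group is generated by operations of types (M1) and (M2). The strict equivalence class of a pair thus depends only on its span. We apply the words \emph{reduced}, \emph{reducible} and \emph{strictly equivalent} to spans as well as to pairs.

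\begin{definition}\label{def:adjacent}
Let $\Pi$ and $\Pi'$ be subspaces of $L$ of dimension $1$ or $2$.
\begin{enumerate}
\item The \emph{height} $h(\Pi)$ is the greatest length of an element of $\Pi$.
\item The subspaces $\Pi$ and $\Pi'$ are \emph{adjacent} if they are distinct and
\begin{equation}\label{equa:adjacent}
\Pi=\Span(c,b),\qquad \Pi'=\Span(c,b+f),\qquad\text{with } c\neq 0 \text{ and } f\in(c).
\end{equation}
\end{enumerate}
\end{definition}

Adjacency is symmetric. A move (M1) does not change the span, and a move (M2) leaves it unchanged or replaces it by an adjacent one. Conversely, adjacent subspaces are spanned by pairs which differ by a move (M2). Hence two subspaces are strictly equivalent exactly when they are joined by a \emph{path}, that is, by a finite sequence in which consecutive terms are adjacent.

The next statement says that the higher of two adjacent subspaces determines the line along which they are adjacent.

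\begin{proposition}\label{prop:short}
Let $\Pi$ and $\Pi'$ be adjacent, written as in \eqref{equa:adjacent}, and suppose that $h(\Pi)\geq h(\Pi')$. Then $\ell(c)<\ell(b)=h(\Pi)$, and
$$kc=\{a\in\Pi\mid \ell(a)<h(\Pi)\}.$$
If $h(\Pi)>h(\Pi')$, then $\Pi$ is reducible.
\end{proposition}

\begin{proof}
As $\Pi\neq\Pi'$, we have $f\notin kc$, and so $\ell(c)<\ell(f)$ by Proposition~\ref{prop:shirshov}(ii). On the other hand, $f$ is the difference of an element of $\Pi'$ and an element of $\Pi$, which gives $\ell(f)\leq h(\Pi)$. Thus $\ell(c)<h(\Pi)$. Since $c$ and $b$ span $\Pi$, this forces $\ell(b)=h(\Pi)$, and the description of $kc$ follows.

If $h(\Pi)>h(\Pi')$, then $\ell(b+f)<\ell(b)$. Therefore $\ov b=-\ov f$, and this element belongs to $(\ov c)$ by Proposition~\ref{prop:shirshov}(i).
\end{proof}

We deduce that a peak can always be removed from a path.

\begin{proposition}\label{prop:peak}
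Suppose that $\Pi$ is adjacent to both $\Pi'$ and $\Pi''$, with $h(\Pi)\geq h(\Pi')$ and $h(\Pi)\geq h(\Pi'')$. Then $\Pi'$ and $\Pi''$ are equal or adjacent.
\end{proposition}

\begin{proof}
We write
$$\Pi=\Span(c,b)=\Span(c_1,b_1),\quad \Pi'=\Span(c,b+f),\quad \Pi''=\Span(c_1,b_1+f_1),$$
with $f\in(c)$ and $f_1\in(c_1)$. By Proposition~\ref{prop:short}, the lines $kc$ and $kc_1$ coincide, and they contain neither $b$ nor $b_1$. Thus $b_1=\lambda b+\mu c$ with $\lambda\neq0$, and
$$\Pi''=\Span(c,\,b+\lambda^{-1}f_1)=\Span\bigl(c,\,(b+f)+(\lambda^{-1}f_1-f)\bigr).$$
The element $\lambda^{-1}f_1-f$ belongs to $(c)$, which gives the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:normal}}\label{sec:normal}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Suppose first that $\Pi$ is reducible. Then $\Pi=\Span(c,b)$ with $\ell(c)<\ell(b)$ and $\ov b=u\cdot\ov c$, where $u\in T$ is homogeneous. The subspace $\Span(c,b-u\cdot c)$ is strictly equivalent to $\Pi$ and has smaller height. We call this operation a \emph{reduction}. After at most $h(\Pi)-1$ reductions, we reach a reduced subspace.

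\medskip
Now let $\Pi$ and $\Pi'$ be reduced and strictly equivalent. We choose a path
$$\Pi=\Pi_0,\ \Pi_1,\ \dots,\ \Pi_s=\Pi'$$
with $s$ as small as possible. If $s\geq1$, the last assertion of Proposition~\ref{prop:short}, applied at both ends, gives
\begin{equation}\label{equa:ends}
h(\Pi_0)\leq h(\Pi_1)\qquad\text{and}\qquad h(\Pi_s)\leq h(\Pi_{s-1}).
\end{equation}
If $s\geq2$, the greatest height along the path is therefore attained at some index $i$ with $0<i<s$. By Proposition~\ref{prop:peak}, the subspaces $\Pi_{i-1}$ and $\Pi_{i+1}$ are equal or adjacent, and the path can be shortened. This is a contradiction, so $s\leq 1$.

If $s=0$, we have $\Pi=\Pi'$. If $s=1$, then $h(\Pi)=h(\Pi')$ by \eqref{equa:ends}. We write $\Pi$ and $\Pi'$ as in \eqref{equa:adjacent} and apply Proposition~\ref{prop:short} to each of them. This gives $\ell(c)<\ell(b)=\ell(b+f)$, as required. The converse is immediate.
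\end{proof}

We record the consequences that are used below.

\begin{corollary}\label{cor:invariants}
Let $\Pi$ and $\Pi'$ be reduced subspaces.
\begin{enumerate}[(i)]
\item If they are strictly equivalent, they have the same height. If, in addition, all the non-zero elements of $\Pi$ have the same length, then $\Pi=\Pi'$.
\item If $L=\L(x,y)$, they are equivalent exactly when $g(\Pi)$ is strictly equivalent to $\Pi'$ for some $g\in\GL(V)$. In this case also they have the same height.
\end{enumerate}
\end{corollary}

\begin{proof}
Property (i) is contained in Theorem~\ref{thm:normal}. An automorphism of $L$ sends strictly equivalent pairs to strictly equivalent pairs. Any sequence of moves (M1)--(M3) can thus be replaced by a single move (M3) followed by a strict equivalence. In rank two, the automorphism is linear by Proposition~\ref{prop:cohn}(i). It therefore preserves lengths and sends reduced subspaces to reduced subspaces. This gives (ii).
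\end{proof}

\begin{corollary}\label{cor:algorithm}
Over a computable field, strict equivalence of pairs is decidable. A presentation $\langle x,y\mid a,b\rangle$ is equivalent to the standard one if, and only if, one (and then every) maximal sequence of reductions of $\Span(a,b)$ ends at $V=kx\oplus ky$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:shirshov}(iii), membership in a principal ideal $(c)$ is a finite system of linear equations. Reductions can thus be carried out effectively. For two reduced planes of the same height, the second alternative of Theorem~\ref{thm:normal} says that they have the same line $kc$ of shorter elements and the same image in $L/(c)$. This is again a question of linear algebra.

The subspace $V$ is reduced, it is stable under $\GL(V)$, and its non-zero elements all have length $1$. The second assertion follows from Corollary~\ref{cor:invariants}.
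\end{proof}

\section{The presentations $P_w$ and Theorem~\ref{thm:main}}\label{sec:main}

In this section, $V=kx\oplus ky$, and $w$ and $n$ are as in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:zero}
The Lie algebra presented by $P_w$ is zero.
\end{proposition}

\begin{proof}
Let $I$ be the ideal generated by the two relators. Denote by $E$ the derivation of $L$ which is the identity on $V$, and set $D=E+\ad_w$. The relators are $Dx$ and $Dy$. Since $D$ is a derivation, the set of elements $f$ such that $Df\in I$ is a Lie subalgebra. It contains $x$ and $y$, so $D(L)\subset I$. Now
$$Dw=nw+[w,w]=nw.$$
As $n$ is invertible in $k$, we get $w\in I$. Then $x=Dx-[w,x]$ and $y=Dy-[w,y]$ belong to $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The relators of $P_w$ span the plane
$$\Pi_w=\{v+[w,v]\mid v\in V\}.$$
By \eqref{equa:centralizer}, every non-zero element of $\Pi_w$ has length $n+1$. In particular, $\Pi_w$ is reduced of height $n+1$. The relators of the standard presentation span $V$, which is reduced of height $1$. By Corollary~\ref{cor:invariants}(ii), the two presentations are not equivalent. Together with Proposition~\ref{prop:zero}, this proves the first assertion.

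For $g\in\GL(V)$, we have $g(\Pi_w)=\Pi_{g(w)}$. By Corollary~\ref{cor:invariants}, the presentations $P_w$ and $P_{w'}$ are equivalent exactly when $\Pi_{g(w)}=\Pi_{w'}$ for some $g$. An element of one of these planes is determined by its component of length $1$. The equality thus means that $[g(w)-w',v]=0$ for all $v\in V$. By \eqref{equa:centralizer}, it holds exactly when $w'=g(w)$.
\end{proof}

\begin{remark}
The component of length $n$ of $\L(x,y)$ has dimension asymptotic to $2^n/n$, whereas $\GL(V)$ has dimension $4$. Over an infinite field, the counterexamples thus come in families with arbitrarily many parameters.

In characteristic different from $2$, the example $w=[x,y]$ has the least possible height. Indeed, a plane of height $2$ contains a non-zero element $c\in V$, because the component of length~$2$ is the line spanned by $[x,y]$. As $[x,y]\in(c)$, this plane is reducible. One reduction gives a subspace of $V$, which is $V$ itself if the presented Lie algebra is zero.
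\end{remark}

\begin{remark}
For $w=[x,y]$, the column of relators is obtained by letting the matrix
$$\begin{pmatrix}1&0\\0&1\end{pmatrix}+\frac12\begin{pmatrix}xy&-x^2\\y^2&-yx\end{pmatrix}$$
act on the column of generators. With commuting variables, this is a form of Cohn's invertible matrix which is not a product of elementary and diagonal matrices (\cite{CoGL}). Barmak's example (\cite{Ba}) also rests on a non-elementary $2\times2$ matrix. In our situation this observation is not a proof, because $L$ is not a free $T$-module and the relators do not determine the matrix.
\end{remark}

\section{Stabilization and Theorem~\ref{thm:stable}}\label{sec:stable}

We fix an integer $n\geq 2$ which is not zero in $k$, and we set $x_i=\ad_y^i(x)$ and $w=x_{n-1}$. Denote by $r_1(x,y)$ and $r_2(x,y)$ the relators of $P_w$. For $j\geq1$, we consider the presentation
$$Q_j=\langle\, x,y\mid r_1(x+x_j,\,y),\; r_2(x+x_j,\,y)\,\rangle .$$

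\begin{proposition}\label{prop:merge}
After the addition of a generator $z$ and of the relator $z$, the presentations $Q_j$ and $P_w$ are equivalent. In particular, $Q_j$ presents the zero Lie algebra.
\end{proposition}

\begin{proof}
We apply to the stabilization of $Q_j$ the automorphism which fixes $x$ and $y$ and sends $z$ to $z-x-x_j$. The third relator becomes $z-x-x_j$. Modulo this relator, the first two are congruent to $r_1(z,y)$ and $r_2(z,y)$. Two moves (M2) thus lead to
$$\bigl(r_1(z,y),\; r_2(z,y),\; z-x-x_j\bigr).$$
By Proposition~\ref{prop:zero}, the ideal generated by the first two entries contains $z$ and $y$. It also contains $x_j$, since $j\geq 1$. Two moves (M2) and one move (M1) now replace the third entry by $x$. Exchanging $x$ and $z$, we obtain the stabilization of $P_w$.
\end{proof}

\begin{proposition}\label{prop:Qreduced}
The pair of relators of $Q_j$ is reduced, of height $n+2j+1$.
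\end{proposition}

\begin{proof}
The substitution of $x+x_j$ for $x$ sends $w$ to $x_{n-1}+x_{n+j-1}$. The two relators are therefore
$$b=x+x_j+[x_{n-1}+x_{n+j-1},\,x+x_j]\qquad\text{and}\qquad c=y-x_n-x_{n+j}.$$
We have $\ov c=-x_{n+j}$, of length $n+j+1$. The element $[x_{n+j-1},x_j]$ has length $n+2j+1$, and the other terms of $b$ are shorter. It suffices to prove that this element is not in the ideal $(x_{n+j})$. It is then non-zero, it is the leading form of $b$, and the pair is reduced.

Let $y$ act on the free Lie algebra $\L(e_0,\dots,e_{n+j-1})$ by the derivation which sends $e_i$ to $e_{i+1}$ for $i<n+j-1$, and $e_{n+j-1}$ to $0$. Consider the morphism from $\L(x,y)$ to the corresponding semi-direct product, defined by $x\mapsto e_0$ and $y\mapsto y$. It vanishes on $x_{n+j}$ and sends $[x_{n+j-1},x_j]$ to $[e_{n+j-1},e_j]$. The latter is not zero, because $n\geq2$.
\end{proof}

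\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Proposition~\ref{prop:Qreduced} and Corollary~\ref{cor:invariants}(ii), the presentations $Q_j$, for $j\geq1$, are pairwise inequivalent. By Proposition~\ref{prop:merge}, they present the zero Lie algebra and their stabilizations are all equivalent.
\end{proof}

\begin{remark}
Adding one zero relator, instead of a generator and a relator, makes $P_w$ standard. Since $w$ belongs both to the ideal of the relators and to the ideal generated by $x$ and $y$, moves (M2) give
$$(r_1,r_2,0)\sim(r_1,r_2,w)\sim(x,y,w)\sim(x,y,0).$$
Theorem~\ref{thm:main} thus shows that zero relators cannot be cancelled.
\end{remark}

\section{Acyclic differential graded Lie algebras and Theorem~\ref{thm:dgl}}\label{sec:dgl}

Here $k$ has characteristic zero, and $x_1,\dots,x_p$ denotes the basis of $V$. Given a presentation $P=\langle x_1,\dots,x_p\mid r_1,\dots,r_q\rangle$, let $R$ be the vector space with basis $\rho_1,\dots,\rho_q$, placed in degree~$1$. Then
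$$\K(P)=(\L(V\oplus R),d),\qquad dV=0,\quad d\rho_i=r_i.$$
In degree $0$, we have $\K(P)_0=L$. In degree $1$, the $T$-module $\K(P)_1$ is free on the $\rho_i$. Indeed, the quotient $\K(P)/\K(P)_{\geq2}$ and the semi-direct product $L\ltimes(T\otimes R)$ are both free on $V\oplus R$ among the graded Lie algebras concentrated in degrees $0$ and $1$.

\begin{proposition}\label{prop:iso}
Two presentations $P$ and $P'$ on the same generators are equivalent if, and only if, $\K(P)$ and $\K(P')$ are isomorphic.
\end{proposition}

\begin{proof}
Each move is induced by a change of free generators. For (M1) we rescale $\rho_i$, for (M2) we replace $\rho_i$ by $\rho_i+u\cdot\rho_j$ with $u\in T$, and for (M3) we apply the given automorphism in degree $0$.

Conversely, let $\Phi\colon\K(P)\to\K(P')$ be an isomorphism. The two presentations have the same number $q$ of relators, which is the dimension of the indecomposables of degree $1$. In degree $0$, the map $\Phi$ is an automorphism $\varphi$ of $L$. In degree $1$, it is a $\varphi$-semilinear bijection between free $T$-modules. Thus the elements $\Phi(\rho_i)$ form a basis, and
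$$\Phi(\rho_i)=\sum_jM_{ij}\cdot\rho'_j\qquad\text{with } M\in\GL_q(T).$$
Applying $d$, we get $\varphi(r_i)=\sum_jM_{ij}\cdot r'_j$. By Proposition~\ref{prop:cohn}(ii), the matrix $M$ is a product of elementary and diagonal matrices. These act on the column of relators by moves (M2) and (M1), respectively.
\end{proof}

\begin{proposition}\label{prop:acyclic}
If $P$ is a balanced presentation of the zero Lie algebra, then $\K(P)$ is acyclic. Its completion with respect to the bracket length is isomorphic to the completion of a contractible differential graded Lie algebra.
\end{proposition}

\begin{proof}
In $T$, we write $r_i=\sum_jJ_{ij}x_j$, and we denote by $J^0$ the matrix of the constant terms of the $J_{ij}$. This is the matrix of the linear parts of the relators. It is square, and it is invertible because the presented Lie algebra has zero abelianization.

Let $A=(T(V\oplus R),d)$ be the enveloping algebra of $\K(P)$. Its augmentation ideal is $A^+=A\otimes(V\oplus R)$, and we have a short exact sequence of complexes
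$$0\to A\otimes V\to A^+\to A\otimes R\to 0.$$
The connecting map sends $[a]\otimes\rho_i$ to $\pm\sum_j[a][J_{ij}]\otimes x_j$. Now $H_0(A)$ is the enveloping algebra of the zero Lie algebra, that is, $H_0(A)=k$. Hence $[J_{ij}]=J^0_{ij}$, the connecting map is bijective, and $A^+$ is acyclic. In characteristic zero, the complex $\K(P)$ is a direct summand of $A^+$ (\cite[Appendix B]{Qu}). It is therefore acyclic too.

For the second assertion, consider the morphism $\L(R\oplus dR)\to\K(P)$ which sends $\rho_i$ to $\rho_i$ and $d\rho_i$ to $r_i$. Since $J^0$ is invertible, it is bijective on indecomposables. Both Lie algebras being free, it is bijective on the graded objects associated to the filtrations by bracket length, and thus on the completions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dgl}]
The first assertion is Proposition~\ref{prop:iso}. The acyclicity of $\K(P_w)$ and the statement on completions follow from Propositions~\ref{prop:zero} and~\ref{prop:acyclic}.

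Suppose that $\K(P_w)$ is isomorphic to some $\L(W\oplus dW)$. Comparing indecomposables, we see that $W$ has dimension $2$ and is concentrated in degree $1$. Then $\L(W\oplus dW)$ is the differential graded Lie algebra of the standard presentation, which contradicts Proposition~\ref{prop:iso} and Theorem~\ref{thm:main}. By the same two statements, elements $w$ of different lengths give non-isomorphic differential graded Lie algebras.
\end{proof}

\end{document}
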